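\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Allow}{\mathit{Allow}}

\begin{document}

\title[Closed ideals and Zobin's conjecture: the exact ranges]{Implication-closed ideals and Zobin's conjecture in rings of jets: the exact ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
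For a set $E\subset\R^n$ containing the origin, let $I^m(E)$ be the ideal of $m$-jets at the origin of $C^m$ functions vanishing on $E$. Fefferman and Shaviv proved that this ideal is \emph{closed}. They also proved that a closed ideal equals $I^m(V)$ for a semi-algebraic $V$ if $m=1$, $n=1$ or $m+n\le5$, or if $m=2$ and the ideal is principal or generated by two quadratic forms in separate variables. We extend their theorem, in every dimension, to all ideals with two generators when $m=2$ and to all principal ideals when $m=3$. This is optimal: the statement holds for ideals with $k$ generators exactly when $m=1$, $n=1$, $m+n\le5$ or $m+k\le4$. We also decide Zobin's conjecture for every pair $(m,n)$. Beyond the known cases it holds for $(m,n)=(2,4)$ and for no other pair, while up to finite intersections it holds for $m=2$ and all $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

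Let $m$ and $n$ be natural numbers, let $\cP^m(\R^n)$ be the ring of $m$-jets at the origin of $C^m$ functions on $\R^n$, and let $\cP_0^m(\R^n)$ be its maximal ideal. A closed set $E\subset\R^n$ containing the origin determines the ideal
\[
I^m(E):=\{J^m(F)\mid F\in C^m(\R^n),\ F|_E=0\}\lhd\cP_0^m(\R^n).
\]
We call an ideal \emph{realizable} if it has this form, and \emph{semi-algebraic} if $E$ can be chosen semi-algebraic. Fefferman and Shaviv \cite{FS1} defined \emph{closed} ideals (see Definition \ref{def:implied}) and proved the second of the implications
\[
\text{semi-algebraic}\ \Longrightarrow\ \text{realizable}\ \Longrightarrow\ \text{closed}.
\]
They asked whether it can be reversed. That the first implication can be reversed is a conjecture of N.~Zobin \cite[Problem 5]{F2}. The main theorem of \cite{FS2} reverses both in three cases: when $m=1$, $n=1$ or $m+n\le5$; when $m=2$ and the ideal is principal; and when $m=2$ and the ideal is generated by two quadratic forms in disjoint sets of variables. In this paper we enlarge these cases as far as they can go.

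\subsection*{The main results}
The first theorem gives the optimal range in terms of the order, the dimension and the number of generators.

\begin{theorem}\label{thm:closed}
Fix $m,n,k\ge1$. The following are equivalent:
\begin{itemize}
\item Every closed ideal in $\cP_0^m(\R^n)$ with at most $k$ generators is semi-algebraic.
\item Every closed ideal in $\cP_0^m(\R^n)$ with at most $k$ generators is realizable.
\item Either $m=1$, $n=1$, $m+n\le5$ or $m+k\le4$.
\end{itemize}
\end{theorem}

In particular, for $m=2$ the two generators need not be homogeneous and may share variables, and the result on principal ideals extends to $m=3$. Zobin's conjecture turns out to have a different range.

\begin{theorem}\label{thm:zobin}
Fix $m,n\ge1$.
\begin{enumerate}
\item Every realizable ideal in $\cP_0^m(\R^n)$ is semi-algebraic if and only if $m=1$, $n=1$, $m+n\le5$ or $(m,n)=(2,4)$.
\item Every realizable ideal in $\cP_0^m(\R^n)$ is a finite intersection of semi-algebraic ideals if and only if $m\le2$, $n=1$ or $(m,n)=(3,2)$.
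\end{enumerate}
\end{theorem}

For $m=2$ both theorems rest on an explicit criterion. Jets with a non-zero linear part can be removed (Remark \ref{rem:reduce}), so it suffices to treat a linear space $W$ of quadratic forms. Let $Z(W)\subset S^{n-1}$ be the set of its common zeros. For $\omega\in Z(W)$ let $L_\omega:=\{\partial_\omega q\mid q\in W\}$, a space of linear forms, and let $\omega^\perp$ be the space of linear forms vanishing at $\omega$. We write $L_\omega\cdot\omega^\perp$ for the span of the products.

\begin{theorem}[Realizability in $\cP_0^2(\R^n)$]\label{thm:quad}
A space $W$ of quadratic forms is a realizable ideal in $\cP^2_0(\R^n)$ if and only if
\[
Z(W)\ne\emptyset\quad\text{and}\quad W=\bigcap_{\omega\in Z(W)}\bigl(W+L_\omega\cdot\omega^\perp\bigr).
\]
In that case $W$ is a finite intersection of semi-algebraic ideals.
\end{theorem}

\subsection*{Sliding a finite set along a line -- motivating example}
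Let $Y=\{\pm1\}^2\subset\R^2$. The quadratic forms that agree on $Y$ with an affine function are the combinations of $x^2$ and $y^2$. If a shrinking copy of $Y$ slides to the origin of $\R^3$ along a suitable arc tangent to the $z$-axis, it sweeps out a semi-algebraic set whose ideal is $\langle x^2,y^2\rangle_2$. The same works for other finite sets $Y$ (Lemma \ref{lem:arcs}).

An arbitrary set can use different configurations $Y$ at different distances from the origin, and so it can realize the intersection of any finite number of such ideals. The semi-algebraic construction has room for two configurations on each line, one on either side of the origin. We show that in $\R^4$ two always suffice. In $\R^5$ they do not, and we show that no other semi-algebraic set does better.

\subsection*{Relation to earlier work}
The positive cases $m=1$, $n=1$ and $m+n\le5$ are quoted from \cite{FS2}. Arcs with fractional exponents, and sets such as $\{|x|^2=|y|^4\}$, are also used there to realize individual ideals. The analytic tools we quote are Whitney's spectral theorem \cite{W} and Fefferman's extension theorem \cite{F1}. The semi-algebraicity of Glaeser refinements was exploited in \cite{FL,FS1}. Our example in $\R^5$ was suggested by the non-smoothable algebras with Hilbert function $(1,4,3)$ of Iarrobino and Emsalem \cite{IE}, although we do not use their theorem. Shekhtman \cite{S} used non-smoothability as an obstruction in interpolation theory.

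\subsection*{Structure of the paper}
\textbf{Section \ref{sec:setting}} fixes notation and states the results we quote, and \textbf{Section \ref{sec:lemmas}} contains lemmas valid for all $m$. \textbf{Section \ref{sec:quad}} proves Theorem \ref{thm:quad}, and \textbf{Section \ref{sec:24}} proves Zobin's conjecture in $\cP_0^2(\R^4)$. \textbf{Sections \ref{sec:few} and \ref{sec:notreal}} prove the positive and the negative halves of Theorem \ref{thm:closed}. \textbf{Sections \ref{sec:25} and \ref{sec:higher}} complete the proof of Theorem \ref{thm:zobin}.

\section{The setting}\label{sec:setting}

\subsection*{Notation}
Sets denoted by $E$ or $V$ are closed and contain the origin. We write $\langle p_1,\dots,p_k\rangle_m$ for the ideal of $\cP^m(\R^n)$ generated by $p_1,\dots,p_k$. A \emph{form} is a homogeneous polynomial. We put $\|F\|_{C^m}:=\max_{|\alpha|\le m}\sup_{\R^n}|\partial^\alpha F|$ and $\Ann_K(r):=\{r/K<|\vec x|<Kr\}$. The set of limits of $\vec x/|\vec x|$ as $\vec x\to\vec0$ in $E\setminus\{\vec 0\}$ is denoted by $T(E)$.

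A $C^m$ function $G$ is \emph{flat} if $\partial^\alpha G=o(|\vec x|^{m-|\alpha|})$ at the origin for all $|\alpha|\le m$. Then $G_\rho(\vec x):=\rho^{-m}G(\rho\vec x)$ tends to $0$ in $C^m_{\rm loc}$ as $\rho\to0$. A jet lies in $I^m(E)$ exactly when it agrees with a flat function on $E$ near the origin. Multiplying by cutoffs that are homogeneous of degree $0$ shows that this function need only be defined on a conic neighborhood of $T(E)$. It also shows that
\begin{equation}\label{eq:union}
I^m(E\cup E')=I^m(E)\cap I^m(E')\quad\text{if }T(E)\cap T(E')=\emptyset.
\end{equation}

\subsection*{Preliminaries}
A direction $\omega\in S^{n-1}$ is \emph{forbidden} for an ideal $I$ if there are $Q_1,\dots,Q_L\in I$ and $c>0$ such that $\sum|Q_l(\vec x)|>c|\vec x|^m$ for all small $\vec x\ne\vec0$ in some open cone around $\omega$. The remaining directions form the set $\Allow(I)$. By compactness, $\Allow(I)=\emptyset$ means that such an inequality holds on a punctured neighborhood of the origin. This property does not depend on the coordinates.

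\begin{definition}[see {\cite[Definitions 2.10 and 2.12]{FS1}}]\label{def:implied}
An ideal $I$ \emph{implies} $p\in\cP_0^m(\R^n)$ if there are $A>0$ and $Q_1,\dots,Q_L\in I$ with the following property. For each $\epsilon>0$ there are $\delta,r>0$ such that for each $0<\rho\le r$ one can find $F,S_1,\dots,S_L\in C^m(\Ann_4(\rho))$ with
\[
|\partial^\alpha F|\le\epsilon\rho^{m-|\alpha|},\qquad|\partial^\alpha S_l|\le A\rho^{-|\alpha|}\qquad(|\alpha|\le m),
\]
and
\begin{equation}\label{eq:implied}
p=F+\sum_lS_lQ_l\quad\text{at all }\vec x\in\Ann_2(\rho)\text{ with }\dist(\vec x/|\vec x|,\Allow(I))<\delta.
\end{equation}
The implied jets form an ideal containing $I$, and $I$ is \emph{closed} if it equals this ideal.
\end{definition}

\begin{theorem}[see {\cite[Theorem 2.18, Corollaries 2.17 and 3.3]{FS1}} and {\cite[Theorem 1.1]{FS2}}]\label{thm:FS}
Realizable ideals are closed. A closed ideal other than $\cP_0^m(\R^n)=I^m(\{\vec0\})$ has an allowed direction. If $I$ is generated by forms, then $\Allow(I)$ is the set of their common zeros in $S^{n-1}$. If $m=1$, $n=1$ or $m+n\le5$, then all closed ideals are semi-algebraic.
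\end{theorem}

\begin{theorem}[Whitney's spectral theorem; see \cite{W}]\label{thm:spectral}
Let $U\subset\R^n$ be open and $p,Q_1,\dots,Q_L\in C^m(U)$. Suppose that at each point of $U$ the $m$-jet of $p$ lies in the ideal generated by the $m$-jets of the $Q_l$. Then $p$ is a limit in $C^m_{\rm loc}(U)$ of sums $\sum S_lQ_l$ with $S_l\in C^m(U)$.
\end{theorem}

For a compact $K\subset\R^n$ and $f:K\to\R$, let $H_0(a)$ be the set of polynomials $P$ of degree at most $m$ with $P(a)=f(a)$. Given an integer $k^\#$, the \emph{Glaeser refinements} are defined as follows. A polynomial $P_0\in H_l(a_0)$ belongs to $H_{l+1}(a_0)$ if, for each $M>0$ and all $a_1,\dots,a_{k^\#}\in K$ close enough to $a_0$, there are $P_i\in H_l(a_i)$ with
\begin{equation}\label{eq:whitney}
|\partial^\alpha(P_i-P_j)(a_j)|\le M|a_i-a_j|^{m-|\alpha|}\quad\text{for all }i,j\text{ and }|\alpha|\le m.
\end{equation}
By Taylor's theorem the jets of any $C^m$ extension of $f$ lie in every $H_l$.

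\begin{theorem}[see {\cite[Theorem 3 and Section 2]{F1}}]\label{thm:feff}
There are $k^\#$, $l_*$ and $C$, depending only on $m$ and $n$, with the following property. Let $M>0$, and suppose that for all $a_1,\dots,a_{k^\#}\in K$ there are $P_i\in H_{l_*}(a_i)$ satisfying \eqref{eq:whitney} and $|\partial^\alpha P_i(a_i)|\le M$ for $|\alpha|\le m$. Then $f$ has an extension $G$ with $\|G\|_{C^m}\le CM$.
\end{theorem}

We use the following facts from \cite{BCR}. Sets defined by first-order formulas from semi-algebraic data are semi-algebraic, and semi-algebraic families of non-empty sets have semi-algebraic selections. A semi-algebraic function $g$ on $(0,1)$ has a convergent Puiseux expansion at $0$, so $g=o(z^k)$ implies $g^{(i)}=o(z^{k-i})$. Finally, we use the \emph{sign-changing criterion} \cite[Theorem 4.5.1]{BCR}: if a polynomial $f$ is square-free and each of its irreducible factors changes sign, then $f$ divides every polynomial that vanishes on the real zeros of $f$.

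\section{Some useful lemmas}\label{sec:lemmas}

For $p\in\cP_0^m(\R^n)$ put
\[
N(p,E):=\limsup_{\rho\to0}\ \inf\bigl\{\|G\|_{C^m}\ \big|\ G=p_\rho\text{ on }\rho^{-1}E\cap\Ann_2(1)\bigr\}.
\]
If $p$ is a form of degree $m$ then $p_\rho=p$, so $N(\cdot,E)$ is a seminorm on such forms.

\begin{lemma}\label{lem:annuli}
$p\in I^m(E)$ if and only if $N(p,E)=0$.
\end{lemma}

\begin{proof}
If $p$ agrees on $E$ with a flat $G$, use $G_\rho$ times a fixed cutoff. Conversely, take functions $G^j$ for the scales $\rho=2^{-j}$ with $\|G^j\|_{C^m}\to0$. Take $\theta\in C_c^\infty(\Ann_2(1))$ with $\sum_{j\in\mathbb Z}\theta(2^j\vec x)=1$ for $\vec x\neq\vec0$. Then $\sum_{j\ge0}2^{-jm}(\theta G^j)(2^j\vec x)$ is flat and agrees with $p$ on $E$ near the origin.
\end{proof}

\begin{lemma}\label{lem:add}
For $I\lhd\cP_0^m(\R^{n-1})$ let $I^+\lhd\cP_0^m(\R^n)$ be generated by $I$ and $x_n$. Then $I^+$ is realizable, semi-algebraic, or a finite intersection of semi-algebraic ideals if and only if $I$ has the same property.
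\end{lemma}

\begin{proof}
Restriction to $\{x_n=0\}$ shows that $I^m(E'\times\{0\})=I^m(E')^+$. Conversely, suppose $x_n\in I^m(E)$, and intersect $E$ with a small closed ball. By the implicit function theorem $E$ lies in a graph $x_n=g(x')$ with $g$ flat. The map $(x',x_n)\mapsto(x',x_n-g(x'))$ acts trivially on $m$-jets and takes $E$ to $E'\times\{0\}$, where $E'$ is the projection of $E$. So $I^m(E)=I^m(E')^+$, and $E'$ is semi-algebraic if $E$ is. The map $I\mapsto I^+$ is injective and commutes with intersections, so the lemma follows.
\end{proof}

\begin{remark}\label{rem:reduce}
Polynomial changes of coordinates near the origin preserve the three properties in Lemma \ref{lem:add}. If a generator of $I$ has a non-zero linear part, we may therefore take it as the coordinate $x_n$. Then $I=J^+$, where $J$ needs one generator fewer, and $\Allow(J)\ne\emptyset$ if $\Allow(I)\ne\emptyset$. For $m=2$, repeating this reduces each ideal other than $\cP_0^2(\R^n)$ to a space of quadratic forms in at most $n$ variables.
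\end{remark}

\begin{lemma}\label{lem:rescale}
Let $p\in I^m(E)$ be a form of degree $m$, let $\phi:\R^d\to\R^n$ be a polynomial map, and let $Y\subset\R^d$. Suppose that $\rho_j(c_j+\phi(t_jY))\subset E$, where $\rho_j,t_j\to0^+$ and $c_j\to\vec0$. Then for $0\le i\le m$ the homogeneous part of degree $i$ of $p\circ\phi$ agrees on $Y$ with a polynomial of degree less than $i$ (the zero polynomial if $i=0$). In particular $p$ vanishes on $T(E)$.
\end{lemma}

\begin{proof}
Let $F$ vanish on $E$ and have jet $p$. The functions $g_j:=F_{\rho_j}(c_j+\phi)$ tend to $p\circ\phi$ in $C^m_{\rm loc}$. By Taylor's theorem, for $y\in Y$,
\[
0=t_j^{-i}g_j(t_jy)=P_j(y)+(p\circ\phi)_i(y)+o(1),
\]
where $P_j$ has degree less than $i$. A finite-dimensional space of functions on $Y$ is closed under pointwise limits. The last assertion is the case $d=i=0$.
\end{proof}

Let $W$ be a space of forms of degree $m$, with basis $Q_1,\dots,Q_L$. It is an ideal in $\cP^m_0(\R^n)$, and its allowed directions are its common zeros $Z(W)\subset S^{n-1}$. For $\omega\ne\vec0$ let $W_\omega$ be the space of forms of degree $m$ whose $m$-jet \emph{at $\omega$} lies in the ideal generated by the $m$-jets of the $Q_l$ at $\omega$. This space depends only on the line $\R\omega$. Put
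\[
W^\sharp:=\bigcap_{\omega\in Z(W)}W_\omega\supset W.
\]

\begin{lemma}\label{lem:forms}
Let $W$ be as above, with $Z(W)\neq\emptyset$.
\begin{enumerate}
\item If $W\subset I^m(E)$ then $W^\sharp\subset I^m(E)$.
\item Let $p$ be a form of degree $m$. Suppose that near each point of $Z(W)$ we have $p=\sum S_lQ_l+R$, where $S_l$ and $R$ are smooth and $R$ vanishes to order $m+1$ on $Z(W)$. Then $W$ implies $p$.
\item Suppose $W$ implies $p$. Then $p$ is a form of degree $m$. Moreover, at each common zero $a$ of $W$ with $1\le|a|<2$ there are polynomials $S_l$ with
\[
p=\sum S_lQ_l+O(|\vec x-a|^{m+1}),\qquad|\partial^\alpha S_l(a)|\le C\quad(|\alpha|\le m),
\]
where $C$ does not depend on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p\in W^\sharp$ and $\epsilon>0$. Theorem \ref{thm:spectral} on $\R^n\setminus\{\vec0\}$ gives $S_l$ such that the derivatives of $p-\sum S_lQ_l$ up to order $m$ are at most $\epsilon$ on $\Ann_4(1)$. Let $Q_l=G^l$ on $E$ with $G^l$ flat. On $\rho^{-1}E\cap\Ann_2(1)$ we have $p=(p-\sum S_lQ_l)+\sum S_lG^l_\rho$. Hence $N(p,E)\le C\epsilon$, and Lemma \ref{lem:annuli} applies.

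(2) Restrict to the sphere, patch with a partition of unity (taking $R=p$ away from $Z(W)$), and extend by homogeneity. This gives $p=\sum S_lQ_l+R$ on $\R^n\setminus\{\vec0\}$, with $S_l$ of degree $0$ and $R$ of degree $m$. Let $\theta$ be homogeneous of degree $0$, equal to $1$ on directions within $\delta$ of $Z(W)$ and to $0$ on those farther than $2\delta$, with $\partial^\alpha\theta=O(\delta^{-|\alpha|})$ on $\Ann_4(1)$. By Taylor's theorem the derivatives of $F:=\theta R$ up to order $m$ are $O(\delta)$ there. So Definition \ref{def:implied} holds for $\rho=1$, and by homogeneity for all $\rho$.

(3) Differentiating \eqref{eq:implied} at $\rho\omega$, with $\omega\in Z(W)$, gives $\partial^\alpha p(\rho\omega)=O(\rho^{m-|\alpha|})$. So $\partial^\alpha p(\vec0)=0$ for $|\alpha|<m$. We may therefore rescale \eqref{eq:implied} to $\rho=1$, write it in our basis, and take $m$-jets at $a$. The jets of the multipliers are bounded independently of $a$ and $\epsilon$. Let $\epsilon\to0$ along a sequence for which they converge.
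\end{proof}

\begin{lemma}\label{lem:tame}
Let $(K_t)$ be a semi-algebraic family of compact subsets of $\R^n$, and let $(p_t)$ be a semi-algebraic family of polynomials of degree at most $m$. Put $\nu(t):=\inf\{\|G\|_{C^m}\mid G=p_t\text{ on }K_t\}$. For each $\epsilon>0$ there is a semi-algebraic set $\Sigma$ with $\{\nu<\epsilon\}\subset\Sigma\subset\{\nu\le C\epsilon\}$, where $C$ depends only on $m$ and $n$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $t$ for which $p_t|_{K_t}$ satisfies the hypothesis of Theorem \ref{thm:feff} with $M=C_0\epsilon$. This is a first-order condition, since the number of refinements is fixed. Taylor's theorem gives the first inclusion for a suitable $C_0(m,n)$, and Theorem \ref{thm:feff} gives the second.
\end{proof}

\section{The $C^2(\R^n)$ case}\label{sec:quad}

For $Y\subset\R^d$ let $Q(Y)$ be the space of quadratic forms that agree on $Y$ with an affine function. We call a space of quadratic forms \emph{basic} if it equals $Q(Y)$ for some $Y$ that affinely spans $\R^d$. We may take $Y$ finite, by passing to a finite subset on which the same polynomials of degree at most $2$ vanish.

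There is a dual description. The space $\Sym(\R^d)$ of symmetric $2$-tensors is dual to the quadratic forms, with $\langle y^2,q\rangle=q(y)$. Let $Y$ be a finite list of points, possibly with repetitions. A \emph{dependency} of $Y$ is a system of weights with $\sum\lambda_y=0$ and $\sum\lambda_yy=0$, and its \emph{moment} is $\sum\lambda_yy^2$. The moments form a space $M(Y)$, and $Q(Y)=M(Y)^\perp$. Adding a point outside the affine hull of $Y$ creates no dependency, so $M(Y)^\perp$ is always basic.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item Let $Y$ lie in a subspace $H$, and let $v\notin H$ and $\alpha\ne\beta$. \emph{Split} a point $y$ of $Y$, that is, replace it by $y+\alpha v$ and $y+\beta v$. Then the dependencies of the new list correspond bijectively to the dependencies $\lambda$ of $Y$, and the moment changes by $-\alpha\beta\lambda_yv^2$.
\item Every space of quadratic forms of codimension at most $1$ is basic.
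\end{enumerate}
\end{lemma}

\begin{proof}
(1) The weights $\mu,\mu'$ of the new points must satisfy $\mu\alpha+\mu'\beta=0$ and $\mu+\mu'=\lambda_y$. These equations determine them, and give $\mu\alpha^2+\mu'\beta^2=-\alpha\beta\lambda_y$.

(2) Write $\xi\in\Sym(\R^d)$ as $\sum_{i=1}^r\pm v_i^2$ with independent $v_i$. The list $(0,0)$ has one dependency up to scale, with moment $0$. For $i=1,\dots,r$ split a point of non-zero weight along $v_i$, so as to add $\pm v_i^2$ to the moment. The result has $M(Y)=\R\xi$.
\end{proof}

Let $W$ be a space of quadratic forms and $\omega\in Z(W)$. Choose orthonormal coordinates $(x,z)\in\R^{n-1}\times\R$ with $\omega=(0,1)$. The map $p\mapsto\hat p(u):=p(u,1)$ identifies the quadratic forms with $\cP^2(\R^{n-1})$. By homogeneity it identifies $W_\omega$ with the ideal generated by $\hat W$. The linear parts of the elements of $\hat W$ form the space $L_\omega$, so
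\begin{equation}\label{eq:Womega}
W_\omega=W+L_\omega\cdot\omega^\perp.
\end{equation}
Put $d:=n-1-\dim L_\omega$, and write $u=(u',u'')$, where $u'\in\R^d$ and the coordinates $u''$ span $L_\omega$. The ideal $\hat W_\omega$ contains all products $u_i''u_j$. Hence it contains the components of $u''-b(u')$ for some homogeneous quadratic map $b$. Define
\[
\phi(u'):=(u',b(u')),\qquad\pi(p):=J^2(\hat p\circ\phi)\in\cP^2(\R^d),\qquad W'_\omega:=\pi(W).
\]
Then $W'_\omega$ is a space of quadratic forms on $\R^d$, with $\dim W'_\omega\le\dim W$. The kernel of $\pi$ corresponds to the ideal generated by $u''-b(u')$. It contains $L_\omega\cdot\omega^\perp$ and is contained in $W_\omega$. Therefore
\begin{equation}\label{eq:pullback}
W_\omega=\pi^{-1}(W'_\omega).
\end{equation}

\begin{lemma}\label{lem:arcs}
For each basic space $B$ on $\R^d$ there is a semi-algebraic set $V\subset\R^n$ with $T(V)=\{\omega\}$ and $I^2(V)=\pi^{-1}(B)$. Moreover, $I^2(E)\subset\pi^{-1}(B)$ whenever $E$ contains $V\cap\Ann_2(\rho_j)$ for a sequence $\rho_j\to0$.
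\end{lemma}

\begin{proof}
Let $B=Q(Y)$, with $Y$ finite and affinely spanning. Take distinct rational numbers $\beta_1,\dots,\beta_{n-1}$ in $(0,\frac12)$. Put $c(z):=(z^{\beta_1},\dots,z^{\beta_{n-1}})$ and $t:=z^{1/2}$, and let
\[
V:=\bigl\{z\cdot(c(z)+\phi(ty),1)\ \big|\ y\in Y,\ 0\le z\le1\bigr\}.
\]
Let $E$ be as in the statement and $p\in I^2(E)$. For large $j$ the set $E$ contains the points of $V$ with $z=\rho_j$. At these points the linear part $p_1$ of $p$ is $O(z^2)$, so $p_1(c(z),1)=O(z^{1/2})$ along the sequence. The choice of the $\beta_i$ forces $p_1=0$. Now apply Lemma \ref{lem:rescale} to the map $(\phi,1)$. The constant term of $\pi(p)$ is zero. Its linear part is constant on $Y$, hence zero, and its quadratic part lies in $Q(Y)$. So $\pi(p)\in B$.

Conversely, let $\pi(p)=q\in B$. Write $q=\ell+\kappa$ on $Y$, with $\ell$ linear and $\kappa$ constant. Write $\hat p\circ\phi=q+R$, where $R$ has only terms of degrees $3$ and $4$. Take $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $Y$. With $v:=(u-c(z))'\in\R^d$, put
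\[
g(u,z):=\hat p(u)-\hat p(u-c(z))+t\ell(v)+t^2\kappa+R(v)\chi(v/t).
\]
At $u=c(z)+\phi(ty)$ we have $v=ty$ and $g(u,z)=\hat p(u)$. So $z^2g(x/z,z)=p$ on $V\setminus\{\vec0\}$.

For $i+|\alpha|\le2$, the derivative $(z\partial_z)^i\partial_u^\alpha g$ tends to $0$ as $z\to0$, uniformly in $|u|\le1$. This is clear except for the last term of $g$. That term is $t^3K_3(v/t)+t^4K_4(v/t)$ with $K_3,K_4\in C_c^\infty$, and each derivative costs at most a factor $O(1/t)$. Thus $z^2g(x/z,z)$ is flat on the cone $|x|<z$, and $p\in I^2(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
By \eqref{eq:Womega}, the condition says that $Z(W)\ne\emptyset$ and $W=W^\sharp$. It is necessary by Theorem \ref{thm:FS} and Lemma \ref{lem:forms}(1).

Suppose it holds. Then $W$ is the intersection of finitely many $W_\omega$. Each $W'_\omega$ is a finite intersection of basic spaces, by Lemma \ref{lem:split}(2). By \eqref{eq:pullback}, $W=\bigcap_{i=0}^{N-1}I^2(V_i)$ with $V_i$ as in Lemma \ref{lem:arcs}. Put
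\[
E:=\{\vec0\}\cup\bigcup_{j\ge1}\bigl(V_{j\bmod N}\cap\overline{\Ann_2(100^{-j})}\bigr).
\]
Lemma \ref{lem:arcs} gives $I^2(E)\subset W$. Each annulus $\Ann_2(\rho)$ meets at most one term of the union, so $N(p,E)\le\max_iN(p,V_i)$. Lemma \ref{lem:annuli} gives $W\subset I^2(E)$.
\end{proof}

\begin{corollary}\label{cor:two}
Suppose that $Z(W)\neq\emptyset$, that $W=W^\sharp$, and that each $W'_\omega$ is an intersection of two basic spaces. Then $W$ is semi-algebraic.
\end{corollary}

\begin{proof}
Write $W=\bigcap_iW_{\omega_i}$, with finitely many pairwise non-parallel $\omega_i$. By Lemma \ref{lem:arcs}, $W_{\omega_i}=I^2(V_i)\cap I^2(\tilde V_i)$, where $T(V_i)=T(\tilde V_i)=\{\omega_i\}$. Since $I^2(\tilde V_i)$ consists of quadratic forms, it equals $I^2(-\tilde V_i)$. By \eqref{eq:union} the set $\bigcup_i(V_i\cup-\tilde V_i)$ has ideal $W$.
\end{proof}

\section{The $C^2(\R^4)$ case}\label{sec:24}

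\begin{lemma}\label{lem:moments}
Let $H\subset\R^3$ be a plane through $0$, let $v\notin H$, and let $\xi_0,\xi_1\in\Sym(H)$ with $\xi_1\ne0$. Suppose that one of the following holds:
\begin{enumerate}
\item $\xi_2=\xi_0+\kappa v^2$, with $\kappa\in\R$.
\item $\xi_2=\xi_0+vh$, with $0\ne h\in H$ and $\xi_1\notin hH$.
\end{enumerate}
Then $\spn\{\xi_1,\xi_2\}=M(Y)$ for some $Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:split}(2) there is a finite $Y_1$ that affinely spans $H$ and has $M(Y_1)=\R\xi_1$.

(1) We first add a point $y\in H$ so that some dependency with $\lambda_y\ne0$ has moment $\xi_0$. If $\xi_0\in\R\xi_1$, repeat a point of $Y_1$. Otherwise let $q\neq0$ be a quadratic form on $H$ that annihilates $\xi_0$ and $\xi_1$. Then $Y_1$ lies on a conic $\Gamma=\{q=\ell\}$, with $\ell$ affine. As $\Gamma$ contains three non-collinear points, it is a smooth conic or a pair of distinct lines, so $Q(\Gamma)=\R q$. Since $\dim Q(Y_1)=2$, some $y\in\Gamma$ has $Q(Y_1\cup\{y\})=\R q$. Then $\xi_0$ is the moment of a dependency, which must involve $y$.

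Together with the dependencies of $Y_1$, this dependency spans all those of the enlarged list. Now split $y$ along $v$ so as to add $\kappa v^2$ to its moment.

(2) Add to $Y_1$ the points $v+y\pm h/2$, with $y\in H$ to be chosen. This creates one new independent dependency. It has weights $\pm\frac12$ at the new points, and its weights on $Y_1$ can be chosen independently of $y$. Its moment is $vh+yh+\eta$, where $\eta\in\Sym(H)$ does not depend on $y$. Since $\Sym(H)=hH\oplus\R\xi_1$, some $y$ makes this moment congruent to $\xi_2$ modulo $\xi_1$.
\end{proof}

\begin{lemma}\label{lem:three}
In any dimension, a space of quadratic forms of dimension at most $1$ is basic. If $d\le3$, every space of quadratic forms on $\R^d$ is an intersection of two basic spaces.
\end{lemma}

\begin{proof}
We have $Q(\R^d)=\{0\}$. If $c\ne0$ is a value of $q$, the sign-changing criterion shows that $Y=\{q=c\}$ spans and that $Q(Y)=\R q$.

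For the second assertion let $M\subset\Sym(\R^d)$ be the annihilator of the given space. We must write $M=M(Y_1)+M(Y_2)$. Lemma \ref{lem:split}(2) does this if $\dim M\le2$, and the first assertion does it if $M$ has codimension at most $1$. There remains $d=3$ with $\dim M\in\{3,4\}$.

Regard tensors as symmetric matrices acting on linear forms $\varphi$. Suppose that $\xi_1\neq0$ and $\xi_1\varphi=0$ for some $\varphi\ne0$. Then $\xi_1\in\Sym(H)$ for $H=\ker\varphi$. If $\xi_2(\varphi,\varphi)\ne0$, then $v:=\xi_2\varphi\notin H$ and $\xi_2-v^2/\xi_2(\varphi,\varphi)\in\Sym(H)$. So Lemma \ref{lem:moments}(1) applies to the pair $\xi_1,\xi_2$.

\textbf{A. Assume $\dim M=4$.} Choose $\varphi$ with $M(\varphi,\varphi)\ne\{0\}$. Counting dimensions gives $0\ne\xi_1\in M$ with $\xi_1\varphi=0$. Choose $\varphi'$ with $M(\varphi',\varphi')\ne\{0\}$ and $\xi_1\varphi'\ne0$, and then $0\ne\xi_1'\in M$ with $\xi_1'\varphi'=0$. The tensors $\xi_1,\xi_1'$ are independent. Generic $\xi_2,\xi_2'\in M$ complete them to a basis, and satisfy $\xi_2(\varphi,\varphi)\ne0$ and $\xi_2'(\varphi',\varphi')\ne0$. Apply Lemma \ref{lem:moments}(1) to both pairs.

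\textbf{B. Assume $\dim M=3$.} By Lemma \ref{lem:split}(2) it suffices to find one two-dimensional space $M(Y)\subset M$. The determinant is an odd function on $M$, so $\xi_1\varphi=0$ for some non-zero $\xi_1\in M$ and $\varphi$. If $M(\varphi,\varphi)\ne\{0\}$, we are done as above. Otherwise $\xi\mapsto\xi\varphi$ maps $M/\R\xi_1$ into $H=\ker\varphi$, and both spaces have dimension $2$. If this map has a kernel, use Lemma \ref{lem:moments}(1) with $\kappa=0$. If not, it is onto. Choose $0\ne h\in H$ with $\xi_1\notin hH$, which excludes at most two lines, and choose $\xi_2\in M$ with $\xi_2\varphi=h$. Then $\xi_2\in vh+\Sym(H)$ for some $v\notin H$, and Lemma \ref{lem:moments}(2) applies.
\end{proof}

\begin{proposition}\label{prop:24}
Every realizable ideal in $\cP_0^2(\R^4)$ is semi-algebraic.
\end{proposition}

\begin{proof}
By Remark \ref{rem:reduce} it suffices to treat a realizable space $W$ of quadratic forms in at most four variables. Theorem \ref{thm:quad} gives $Z(W)\neq\emptyset$ and $W=W^\sharp$. Each $W'_\omega$ involves at most three variables, so Lemma \ref{lem:three} and Corollary \ref{cor:two} apply.
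\end{proof}

\section{Ideals with few generators in $\cP_0^2(\R^n)$ and $\cP_0^3(\R^n)$}\label{sec:few}

\begin{lemma}\label{lem:bertini}
A space $B$ of quadratic forms on $\R^d$ with $\dim B\le2$ is an intersection of two basic spaces.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:three} we may assume that $d\ge4$ and that $B$ has a basis $q_1,q_2$. If these have a common factor, they depend on only three linear coordinates. For $Y$ spanning $\R^3$ we have $Q(Y\times\R^{d-3})=Q(Y)$, so Lemma \ref{lem:three} applies again.

Let $q_1,q_2$ be coprime, and put $f_i=q_i-\ell_i$ with $\ell_i$ affine. Apply Bertini's theorem \cite[Th\'eor\`eme 6.3]{J} to the graph of $(q_1,q_2)$ in $\mathbb C^{d+2}$. It shows that for Zariski generic $\ell_1,\ell_2$ the hypersurfaces $f_1=0$ and $f_2=0$ meet transversally in an irreducible variety. The real pairs $\ell_1,\ell_2$ for which they have a real transversal intersection point form a non-empty open set, so we may take a generic pair in that set. The real locus $Y$ is then Zariski dense in the variety, so a polynomial $g$ vanishing on $Y$ equals $h_1f_1+h_2f_2$.

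Suppose $\deg g\le2$ and $e:=\max\deg h_i>0$. The parts of degree $e$ of the $h_i$ form a relation between $q_1$ and $q_2$, hence a multiple of $(q_2,-q_1)$. Subtracting that multiple of $(f_2,-f_1)$ from $(h_1,h_2)$ lowers $e$. So $g\in\spn\{f_1,f_2\}$. Therefore $Y$ spans, and $Q(Y)=B$.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $W$ be a space of quadratic forms with $Z:=Z(W)\ne\emptyset$. If $\dim W\le1$, or if $\dim W=2$ and $W$ is closed, then $W^\sharp=W$.
\end{lemma}

\begin{proof}
If some $L_\omega$ is zero, then $W_\omega=W$ by \eqref{eq:Womega}. So assume that $L_\omega\ne\{0\}$ for all $\omega\in Z$. If $W=\R q$, then $q$ is indefinite. Elements of $W^\sharp$ vanish on $Z$, and the sign-changing criterion finishes this case.

Let $\dim W=2$, and suppose $p\in W^\sharp\setminus W$. We show that $W$ implies $p$, which contradicts closedness. If $\dim L_\omega=2$ for all $\omega\in Z$, then a basis of $W$ is part of a coordinate system near each point of $Z$. As $p$ vanishes on its common zeros, Lemma \ref{lem:forms}(2) applies with $R=0$.

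So let $\dim L_\omega=1$ for some $\omega\in Z$. There are linear coordinates $(y,v,z)\in\R\times\R^{n-2}\times\R$, with $\omega=(0,0,1)$ and $L_\omega=\R y$, and a basis of $W$ of the form
\[
q=yz-a(v),\qquad b=b(y,v).
\]
By \eqref{eq:Womega} we may subtract an element of $W$ and assume $p=y\,\ell(y,v)$, with $\ell\ne0$ linear.

\textbf{Step 1. The polynomial $b(1,\cdot)$ has no real zero.} If $b(1,v_0)=0$, then $(1,v_0,a(v_0))$ is a common zero of $W$. There $p$ vanishes, so $\ell(1,v_0)=0$. Also $dp=d\ell$ there, and this differential is a combination of $dq$ and $db$. Only $dq$ involves $dz$, so $db\ne0$. Thus every zero of $b$ with $y\neq0$ is regular and lies in $\{\ell=0\}$.

If such a zero exists, $b$ vanishes on an open part of that hyperplane, so $b=\ell\ell'$. Since $p\notin W$, the form $\ell'$ is not a multiple of $y$, so it vanishes at some $(1,v_1)$. Then $\ell$ vanishes there too, and this zero of $b$ is not regular, a contradiction.

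We may therefore assume $b\ge0$, with $b>0$ where $y\ne0$. If $Z=\{\pm\omega\}$, then $p\in W_\omega$ is exactly the hypothesis of Lemma \ref{lem:forms}(2). Otherwise there is a common zero $\omega'=(0,v_0,0)\ne\vec0$.

\textbf{Step 2. A normal form.} Since $b\ge0$, the vector $\omega'$ lies in the kernel of $b$. Since $L_{\omega'}\ne\{0\}$, the linear form $x:=\partial_{v_0}a$ is non-zero, and it vanishes at $v_0$. So there are coordinates $v=(s,x,w)\in\R\times\R\times\R^{n-4}$ with $v_0=(1,0,0)$ and
\[
q=yz-sx-a_0(w),\qquad b=b(y,x,w).
\]
At the common zero $\omega'+t\omega$ the space $L$ is spanned by $ty-x$. Choose $t$ so that $\ell$ is not identically zero on the hyperplane $x=ty$. By \eqref{eq:Womega}, $y\ell=\mu q+\nu b$ on this hyperplane. The term $yz$ gives $\mu=0$, so $\nu\ne0$. Setting $y=0$ gives $b(0,0,w)=0$, and since $b\ge0$ this means $b=b(y,x)$. The same identity now shows that $\ell$ does not involve $s$ or $w$. So $p=p(y,x)$.

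\textbf{Step 3. Conclusion.} Suppose that $b(y,x)$ is degenerate, or that $a_0$ has a non-trivial zero. In the first case the $x$-axis consists of common zeros; in the second case a line in the $w$-space does. Either way $L$ is spanned there by a form in $(s,w)$. Restricting \eqref{eq:Womega} to $s=w=0$ gives $p=\mu yz+\nu b$, so $p=\nu b\in W$, which is excluded.

Hence $b(y,x)$ is definite, and the common zeros form the plane $x=y=w=0$. Near a point of this plane with $z\ne0$ we have $y=(sx+a_0(w)+q)/z$. Substitute this into $p$ and $b$. Modulo smooth multiples of $q$ and terms of order at least $3$ in $(x,w)$, we get $p\equiv p(s,z)x^2/z^2$ and $b\equiv b(s,z)x^2/z^2$. So
\[
p\equiv\frac{p(s,z)}{b(s,z)}\,b .
\]
Near a point with $s\ne0$, solve for $x$ instead. By Lemma \ref{lem:forms}(2), $W$ implies $p$.
\end{proof}

\begin{proposition}\label{prop:pencil}
Every closed ideal in $\cP_0^2(\R^n)$ with at most two generators is semi-algebraic.
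\end{proposition}

\begin{proof}
We may assume that the ideal has an allowed direction. Either it is itself a space $W$ of quadratic forms with $\dim W\le2$, or Remark \ref{rem:reduce} reduces it to a space with $\dim W\le1$ and $Z(W)\ne\emptyset$. Apply Lemmas \ref{lem:pencil} and \ref{lem:bertini} and Corollary \ref{cor:two}.
\end{proof}

\begin{proposition}\label{prop:cubic}
Every closed principal ideal $\langle f\rangle_3\lhd\cP_0^3(\R^n)$ is semi-algebraic.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:FS}, Remark \ref{rem:reduce} and $I^3(\R^n)=\{0\}$, we may assume that $n\ge2$ and that the lowest degree homogeneous part $f_0$ of $f$ has degree $2$ or $3$. It suffices to find a semi-algebraic $V$ such that
\begin{equation}\label{eq:divide}
f\in I^3(V),\text{ and }f_0\text{ divides every cubic form }p\in I^3(V).
\end{equation}
Indeed, let $g\in I^3(V)$ have lowest part $g_0$, of degree $j$. Then $x_1^{3-j}g_0$ and $x_2^{3-j}g_0$ lie in $I^3(V)$, so $f_0$ divides $g_0$. The jet $g-(g_0/f_0)f$ vanishes to higher order than $g$, and by induction $g\in\langle f\rangle_3$.

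\textbf{A. Assume $\deg f_0=2$.} Completing squares gives polynomial coordinates $(x,y)\in\R^r\times\R^{n-r}$ in which the $3$-jet is $f=f_0(x)+c(y)$. Here $f_0$ is non-degenerate on $\R^r$, and $c$ is a cubic form.

If $f_0$ is indefinite, take $V=\{f=0\}$. By the intermediate value theorem $T(V)$ contains each regular zero of $f_0$ on the sphere, and these are dense among its zeros. Lemma \ref{lem:rescale} and the sign-changing criterion give \eqref{eq:divide}.

Otherwise we may assume $f_0=|x|^2$. Then $r<n$, because there is an allowed direction. Take $V=\{|x|^2+c(y)=|y|^4\}$. Fix $y\ne0$ with $c(y)\le0$. The set $V$ contains $\rho\cdot(tS^{r-1}\times\{y\})$, where $t^2=\rho^2|y|^4-\rho c(y)>0$. By Lemma \ref{lem:rescale}, each homogeneous part of $p(\cdot,y)$ agrees on $S^{r-1}$ with a polynomial of lower degree. The difference is divisible by $|x|^2-1$, so that homogeneous part is divisible by $|x|^2$. The admissible $y$ form a set with non-empty interior. Hence $|x|^2$ divides $p$.

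\textbf{B. Assume $\deg f_0=3$.} If no semi-definite quadratic form divides $f$, the sign-changing criterion applies to $f$, and $V=\{f=0\}$ satisfies \eqref{eq:divide}.

Otherwise $f=\ell\cdot|x|^2$ in linear coordinates $(x,y)\in\R^r\times\R^{n-r}$, with $\ell$ linear. If $r=n$, then $\ell x_1^2=(x_1^2/|x|^2)f$ is implied by Lemma \ref{lem:forms}(2), and the ideal is not closed. So $r<n$. Take $V=\{\ell\cdot(|x|^2-|y|^4)=0\}$. Then $\ell$ divides $p$, and $|x|^2$ divides $p$ by case A. This gives \eqref{eq:divide} unless $r=1$ and $\ell$ is a multiple of $x$. In that case repeat the argument of case A with $Y=\{0,\pm1\}$ in place of the sphere. None of $1,x,x^2$ agrees on $Y$ with a polynomial of lower degree, so $x^3$ divides $p$.
\end{proof}

\section{Closed ideals that are not realizable}\label{sec:notreal}

\begin{example}\label{ex:2}
Let $n\ge4$, with coordinates $(x,y,s,t,v)\in\R^4\times\R^{n-4}$. Then
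\[
W=\langle ys-xt,\ x^2+|v|^2-yt,\ y^2\rangle_2
\]
is closed and not realizable.

Indeed, the common zeros form the $(s,t)$-plane. At a point $\omega=(0,0,s,t,0)\ne\vec0$, the space $L_\omega$ is spanned by $sy-tx$ and $ty$, so it contains $y$. Thus $xy\in W^\sharp\setminus W$, and $W$ is not realizable.

Let $p$ be implied by $W$. By Lemma \ref{lem:forms}(3) it is a quadratic form vanishing on the $(s,t)$-plane. Modulo $W$, it is a combination of
\[
xs,\ xt,\ v_is,\ v_it,\ x^2,\ xy,\ xv_i,\ yv_i,\ v_iv_j.
\]
These monomials stay independent under the substitution $s=1$, $y=tx$. The substitution turns $p$ into $\ell_t(x,v)+B_t(x,v)$, with $\ell_t$ linear, $B_t$ quadratic, and both affine in $t$. For $0<t\le1$, Lemma \ref{lem:forms}(3) at $(0,0,1,t,0)$ gives
\[
\ell_t+B_t=S\cdot(x^2+|v|^2-t^2x)+S'\cdot t^2x^2+O(|(x,v)|^3),
\]
where the $2$-jets of $S$ and $S'$ at $(x,v)=0$ are bounded uniformly in $t$. The linear terms give $\ell_t=-S(0)t^2x=O(t^2)$. Hence $\ell_t\equiv0$ and $S(0)=0$. The quadratic terms now give $B_t=O(t^2)$, so $B_t\equiv0$. Thus $p\in W$.
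\end{example}

In the next two examples $n\ge3$, and the coordinates are $(x,s,t)\in\R\times\R\times\R^{n-2}$.

\begin{example}\label{ex:5}
Let $m\ge5$ and $g=x^2s^2+x^4+|t|^4$. Then $W=\langle x^{m-4}g\rangle_m$ is closed and not realizable.

Indeed, the common zeros form the hyperplane $x=0$. At its points with $t\ne0$ we have $g\ne0$, so $x^m\in W_\omega$. At its non-zero points with $t=0$, the functions $x^{m-2}g$ and $(s^2+x^2)x^m$ have the same $m$-jet, so again $x^m\in W_\omega$. By Lemma \ref{lem:forms}(1), $W$ is not realizable.

Let $p$ be implied, and apply Lemma \ref{lem:forms}(3) at the points $(0,1,t)$ with $0<|t|\le1$. It shows that $p=x^{m-4}P$ for a quartic form $P$. It also shows that the derivatives of $P/g$ up to order $4$ are bounded on these points. Write $P(x,1,t)=\sum_jP_j(t)x^j$, with $\deg P_j\le4-j$.

As $P_0/|t|^4$ is bounded, $P_0$ is a quartic form. The gradient of $P_0/|t|^4$ is then bounded and homogeneous of degree $-1$, hence zero. So after subtracting a multiple of $g$ we have $P_0=0$. If $P_j$ were the first non-zero coefficient, then $\partial_x^j(P/g)=j!P_j/|t|^4$ would be unbounded. Thus $p\in W$.
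\end{example}

\begin{example}\label{ex:3}
Let $g=xs-|t|^2$. Then $W=\langle xg,x^3\rangle_3$ is closed and not realizable.

Indeed, the common zeros again form the hyperplane $x=0$. At its points with $t\ne0$ we have $g\ne0$. At its non-zero points with $t=0$, the functions $t_1xg$ and $sx^2t_1$ have the same $3$-jet. So $x^2t_1\in W^\sharp\setminus W$.

If $p$ is implied, Lemma \ref{lem:forms}(3) gives $p=xP$, where $P/g$ and its first derivatives are bounded on the points $(0,1,t)$, $0<|t|\le1$. As in Example \ref{ex:5}, subtracting a multiple of $g$ makes $P_0=0$. Then $P_1/|t|^2$ is bounded and $\deg P_1\le1$, so $P_1=0$. Hence $P\in\spn\{g,x^2\}$ and $p\in W$.
\end{example}

\begin{example}\label{ex:4}
Let $m\ge4$ and $n\ge2$, with coordinates $(y,z)\in\R\times\R^{n-1}$. Suppose that either $n=2$ and $h=z^m$, or $m$ is even and $h=|z|^m$. Put $d=m-1$ and $f=y^d-h(z)$. Then $I=\langle f\rangle_m$ is closed and not realizable.

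Indeed, $I$ is spanned by $f$ and the products of $y^d$ with linear forms. Each element of $I$ is a polynomial multiple of $f$, up to terms of degree greater than $m$. Let $p$ be implied. Modulo $I$ we have $p=\sum_{i<d}a_i(z)y^i$, with $\deg a_i\le m-i$. Let $\omega\in\R^{n-1}$ be a unit vector with $h(\omega)=1$. The direction $(0,\omega)$ is allowed, since $f$ vanishes at $(\rho^{m/d},\rho\omega)$.

Fix $\epsilon>0$, and restrict \eqref{eq:implied} to the points $(\rho u,\rho\omega)$ with $|u|\le\min\{\delta,1\}$. For small $\rho$ this gives
\[
P(u):=\rho^{-m}p(\rho u,\rho\omega)=H(u)+S(u)\bigl(u^d/\rho-1\bigr).
\]
On this interval $H$ has $C^m$ norm at most $\epsilon+O(\rho)$, and $S$ is bounded in $C^m$ uniformly in $\rho$. For $i<d$ we get $P^{(i)}(0)=H^{(i)}(0)-S^{(i)}(0)$, so $P$ has bounded coefficients. Hence $S(u)=\rho(P-H)/(u^d-\rho)\to0$ as $\rho\to0$, for each $u\ne0$. By the Arzel\`a--Ascoli theorem $S\to0$ in $C^{m-1}$. So $\limsup_{\rho\to0}|P^{(i)}(0)|\le\epsilon$, for every $\epsilon$. But $P^{(i)}(0)=i!\rho^{i-m}a_i(\rho\omega)$ is a polynomial in $1/\rho$, so it vanishes identically. Thus all $a_i$ are zero, and $I$ is closed.

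Now let $F$ have jet $f$ and vanish on $E$. On $E$ we have $y^d=O(|\vec x|^m)$. So for small $\rho$, the points $(u,\zeta)$ of $\rho^{-1}E\cap\Ann_2(1)$ satisfy $\frac13\le|\zeta|\le2$ and $u=\rho^{1/d}U$, with $U$ bounded. The functions $F_\rho(\rho^{1/d}U,\zeta)$ tend to $U^d-h(\zeta)$ in $C^m_{\rm loc}$. For $\zeta\ne0$ the limit has at most two real roots $U$, and they are simple. The implicit function theorem gives functions $\varphi_1,\varphi_2$ on $\{\frac14<|\zeta|<4\}$, bounded in $C^m$ uniformly in $\rho$, with $(U-\varphi_1(\zeta))(U-\varphi_2(\zeta))=0$ at the points in question. There
\[
u^2=\rho^{1/d}(\varphi_1+\varphi_2)u-\rho^{2/d}\varphi_1\varphi_2 .
\]
Multiplying by $\zeta_1^{m-2}$ and a cutoff, we obtain $y^2z_1^{m-2}\in I^m(E)$ from Lemma \ref{lem:annuli}. Since $d\ge3$, this jet is not in $I$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
The third condition implies the first, by Theorem \ref{thm:FS} and Propositions \ref{prop:pencil} and \ref{prop:cubic}. The first implies the second trivially. If the third fails, then one of the following holds: $m=2$, $n\ge4$ and $k\ge3$; or $m=3$, $n\ge3$ and $k\ge2$; or $m\ge4$ and $n\ge2$. Example \ref{ex:2} covers the first case, Example \ref{ex:3} the second, and Examples \ref{ex:5} and \ref{ex:4} together cover the last.
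\end{proof}

\section{The $C^2(\R^5)$ case}\label{sec:25}

We use coordinates $(x,z)\in\R^4\times\R$. With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, let $M$ be the span of the symmetric $4\times4$ matrices
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}0&J\\-J&0\end{pmatrix}.
\]
These form a Hurwitz--Radon family: they anticommute and square to the identity. Declare them orthonormal. Then any orthonormal pair in $M$ has the same two properties, and every non-zero element of $M$ is invertible. Let $W=M^\perp$, a $7$-dimensional space of quadratic forms in $x$. The matrices have trace zero, so $W$ has a basis $q_1,\dots,q_7$ with $q_1=|x|^2$.

\begin{lemma}\label{lem:algebra}
Let $f_i=q_i+\ell_i$, where the linear forms $\ell_1,\dots,\ell_7$ on $\R^4$ are not all zero. Then the set $Y$ of real common zeros of the $f_i$ is finite. Moreover, let $U$ be a two-dimensional space of quadratic forms on $\R^4$. Then there are $0\ne q\in U$ and an affine function $\ell$ such that, at each point of $Y$, the $2$-jet of $q+\ell$ lies in the ideal generated by the $2$-jets of the $f_i$.
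\end{lemma}

\begin{proof}
We first show that the products $x_jq_i$ span all cubic forms. Let $\eta$ be a functional on cubic forms that annihilates them. For each linear form $g$, the matrix $\eta_g:=(\eta(gx_jx_k))_{jk}$ lies in $M$. As $\dim M=3$, some $g\ne0$ has $\eta_g=0$. For every $g'$ we then have $\eta_{g'}g=\eta_gg'=0$, so $\eta_{g'}$ is singular, hence zero. Thus $\eta=0$. It follows that every polynomial is congruent modulo $(f_1,\dots,f_7)$ to one of degree at most $2$. In particular $Y$ is finite.

Let $D$ be the space of functionals $\sum_{b\in Y}\sum_{|\alpha|\le2}c_{b\alpha}\partial^\alpha|_b$ that annihilate the ideal $(f_1,\dots,f_7)$. Polynomials act on $D$ by $(g\lambda)(h)=\lambda(gh)$. Let $\Lambda\subset D$ consist of those functionals that annihilate all affine functions. It suffices to prove that $\dim\Lambda\le1$. For then some $0\ne q\in U$ is annihilated by $\Lambda$, and by linear algebra some $q+\ell$ is annihilated by $D$, which is the assertion.

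For $\lambda\in\Lambda$ the matrix $(\lambda(x_jx_k))_{jk}$ lies in $M$, and by the first paragraph it determines $\lambda$. Suppose $\dim\Lambda\ge2$. The operators $x_j$ on $D$ commute and have real eigenvalues, so $D$ has a complete flag of invariant subspaces. Choose an invariant $D'$ with $\dim(\Lambda\cap D')=2$. Take a basis $\lambda_1,\lambda_2$ of this intersection whose matrices $B_1,B_2$ are orthonormal, and put $\lambda=\lambda_1+i\lambda_2$ and $B=B_1+iB_2$.

The real matrix $B_1B_2$ has square $-1$, and its $i$-eigenspace $K$ is the kernel of $B$. So $\dim_{\mathbb C}K=2$ and $K\oplus\bar K=\mathbb C^4$. The symmetric form $\bar B$ has kernel $\bar K$, so it is non-degenerate on $K$. Regard $g\in K$ as a complex linear form. Then $g\lambda$ annihilates affine functions, so
\[
g\lambda=\alpha(g)\lambda+\beta(g)\bar\lambda
\]
with $\alpha,\beta$ linear. For $g,g',g''\in K$ this gives $\lambda(gg'g'')=\beta(g)\bar B(g',g'')$, and the left side is symmetric. Take $g'\ne0$ with $\beta(g')=0$, and $g''$ with $\bar B(g',g'')\ne0$. Exchanging $g$ and $g'$ shows that $\beta=0$.

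Thus $(g-\alpha(g))\lambda=0$. So each point $b$ of the support of $\lambda$ satisfies $g(b)=\alpha(g)$ for all $g\in K$. As $b$ is real and $K+\bar K=\mathbb C^4$, there is only one such point. Since $\lambda_1$ has order at most $2$ and annihilates affine functions, $\lambda_1=\frac12\sum(B_1)_{jk}\partial_j\partial_k|_b$. Applying it to $(x_j-b_j)f_i$ gives $B_1\nabla f_i(b)=0$. So $\nabla f_i(b)=0$, and $f_i(x)=q_i(x-b)$ for all $i$. Now $f_1(0)=0$ gives $b=0$. Then all $\ell_i$ vanish, a contradiction.
\end{proof}

\begin{lemma}\label{lem:half}
Let $V\subset\{z\ge0\}$ be semi-algebraic, with $W\subset I^2(V)$. Then every two-dimensional space $U$ of quadratic forms in $x$ contains a non-zero element of $I^2(V)$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Straightening an arc.} We may assume that $V$ is compact and small, and that the origin is not isolated in it. Since $|x|^2\in I^2(V)$, we have $|x|=o(z)$ on $V$. Choose a semi-algebraic arc $(a(z),z)$ in $V$, defined for small $z\geq0$. Then $a^{(i)}=o(z^{1-i})$. On a cone around the positive $z$-axis, the maps $(x,z)\mapsto(x\pm a(z),z)$ therefore preserve flatness, and they change quadratic forms in $x$ by flat functions. So we may assume that $V$ contains an initial segment of the positive $z$-axis.

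If $V$ has no other points near the origin, the lemma is clear. Otherwise, by semi-algebraicity, $V$ has a point with $x\ne0$ at every small height $z>0$.

Let $F_i$ vanish on $V$ and have jet $q_i$, and put $r(z):=\max_i|\nabla_xF_i(0,z)|$. Since $\partial_z\nabla_xF_i\to0$ at the origin, we have $r(z)=o(z)$ and $|r(z)-r(z')|=o(|z-z'|)$ as $z,z'\to0$. Taylor's theorem for $F_1(\cdot,z)$ gives
\begin{equation}\label{eq:width}
|x|\le2r(z)\quad\text{on }V\text{ near the origin}.
\end{equation}
In particular $r(z)>0$ for small $z>0$.

\textbf{Step 2. A good form near each height.} Fix a norm on $U$. Put
\begin{gather*}
V_{z,s}:=\{(X,w)\mid|w|\le1,\ (sX,z+sw)\in V\},\\
\nu(q,z,s):=\inf\{\|G\|_{C^2}\mid G(X,w)=q(X)\text{ on }V_{z,s}\}.
\end{gather*}
Call $(q,z,s)$ \emph{admissible} if $q\in U$ has norm $1$, $0<s\le z/10$ and $V_{z,s}\subset\{|X|\le1\}$. Fix $\epsilon>0$. We claim that every small $z>0$ belongs to an admissible triple with $\nu<\epsilon$.

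Suppose this fails along a sequence $z_k\to0$, and put $r_k=r(z_k)$. The $F_i$ vanish on the axis, so along a subsequence
\[
F_{ik}(X,w):=r_k^{-2}F_i(r_kX,z_k+r_kw)\longrightarrow f_i(X)=q_i(X)+\ell_i(X)\quad\text{in }C^2_{\rm loc},
\]
with linear forms $\ell_i$ that are not all zero. Take $Y$, $q$ and $\ell$ from Lemma \ref{lem:algebra}, with $q$ of norm $1$. For $b\in Y$ write $q+\ell=\sum_iS_{bi}f_i+R_b$, with polynomials $S_{bi}$ and $R_b=O(|X-b|^3)$.

Fix a large $L\ge3$, and put $E_k:=L\cdot V_{z_k,Lr_k}$. The $F_{ik}$ vanish on $E_k$. By \eqref{eq:width} and the slow variation of $r$, we have $E_k\subset\{|X|\le3,\ |w|\le L\}$ for large $k$. Hence $\dist(X,Y)\to0$ uniformly on $E_k$. Let $\chi$ denote a smooth cutoff, equal to $1$ on the unit ball and supported in its double. For a small fixed $\delta>0$ put
\[
H_k:=\chi(w/L)\sum_{b\in Y}\chi\Bigl(\frac{X-b}\delta\Bigr)\Bigl(R_b+\sum_iS_{bi}(f_i-F_{ik})\Bigr).
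\]
For large $k$ we have $H_k=q+\ell$ on $E_k$. Also $\limsup_k\|H_k\|_{C^2}\le C\delta$, with $C$ independent of $L$ and $\delta$. The function
\[
L^{-2}H_k(LX,Lw)-L^{-2}\ell(LX)\chi(X)
\]
equals $q$ on $V_{z_k,Lr_k}$, and its norm is at most $C\delta+C/L+o(1)$. The triple $(q,z_k,Lr_k)$ is admissible for large $k$. Taking $L$ large and $\delta$ small gives a contradiction, which proves the claim.

\textbf{Step 3. One form for all heights.} From now on constants are absolute. By Lemma \ref{lem:tame} and semi-algebraic selection, for small $z$ there are admissible triples $(q_z,z,s(z))$ that depend semi-algebraically on $z$ and have $\nu\le C\epsilon$. As $z\to0$, the forms $q_z$ converge to some $q^\epsilon\in U$ of norm $1$. By admissibility, $\nu(q^\epsilon,z,s(z))<2C\epsilon$ for small $z$. The Puiseux expansion of $s$ shows that $|s'|\le\frac15$ for small $z$.

Starting from a small $\zeta_0>0$, put $s_j=s(\zeta_j)$ and $\zeta_{j+1}=\zeta_j-s_j/2$. Then $\zeta_j\to0$ and $0.9\le s_{j+1}/s_j\le1.1$. Take a partition of unity $(\psi_j)_{j\ge1}$ on $(0,\zeta_1]$ with $|\psi_j^{(i)}|\le Cs_j^{-i}$ for $i\le2$, and with $\psi_j$ supported in $[\zeta_{j+1},\zeta_{j-1}]\subset[\zeta_j-s_j,\zeta_j+s_j]$. Let $G_j$ equal $q^\epsilon$ on $V_{\zeta_j,s_j}$, with $\|G_j\|_{C^2}\le2C\epsilon$. Then
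\[
G(x,z):=\sum_j\psi_j(z)\,s_j^2\,G_j\Bigl(\frac x{s_j},\frac{z-\zeta_j}{s_j}\Bigr)
\]
equals $q^\epsilon$ on $V\cap\{0<z\le\zeta_1\}$, and $|\partial^\alpha G|\le C'\epsilon z^{2-|\alpha|}$ for $|\alpha|\le2$. After a conic cutoff, this gives $N(q^\epsilon,V)\le C''\epsilon$.

As $\epsilon$ was arbitrary, the seminorm $N(\cdot,V)$ has infimum $0$ on the unit sphere of $U$. So it vanishes at some point of that sphere, and Lemma \ref{lem:annuli} applies.
\end{proof}

\begin{proposition}\label{prop:25}
The ideal $W\lhd\cP_0^2(\R^5)$ is realizable but not semi-algebraic.
\end{proposition}

\begin{proof}
The direction $\omega$ of the $z$-axis lies in $Z(W)$ and has $L_\omega=\{0\}$. So $W$ is realizable by Theorem \ref{thm:quad}.

Let $V$ be semi-algebraic with $W\subset I^2(V)$, and put $V^\pm=V\cap\{\pm z\ge0\}$. Then $T(V^\pm)\subset\{\pm\omega\}$ with corresponding signs, so $I^2(V)=I^2(V^+)\cap I^2(V^-)$ by \eqref{eq:union}. By Lemma \ref{lem:half} and the symmetry $z\mapsto-z$, each $I^2(V^\pm)$ contains a subspace of codimension at most $1$ in the $10$-dimensional space of quadratic forms in $x$. Hence $\dim I^2(V)\ge8>\dim W$.
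\end{proof}

\section{The remaining cases: $m\ge3$}\label{sec:higher}

\begin{lemma}\label{lem:onearc}
Let $V\subset\R^{n-1}\times\R$ be semi-algebraic, with coordinates $(x,z)$. Suppose that $x_i^m$ and $x_iz^{m-1}$ lie in $I^m(V)$ for all $i$. Then $I^m(V)$ contains every $p\in\cP_0^m(\R^n)$ that is $o(|\vec x|^m)$ on $V$.
\end{lemma}

\begin{proof}
The jets $x_i^m$ give $|x|=o(|z|)$ on $V$. Let $F=(F_i)$ vanish on $V$, where $F_i$ has jet $x_iz^{m-1}$. On the cone $|x|\le|z|$, the matrix $z^{1-m}D_xF$ tends to the identity at the origin. So $F(\cdot,z)$ is injective on the ball $|x|\le|z|$ for small $z\ne0$.

Near the origin, $V$ therefore has at most one point at each height, and so consists of the origin and at most two semi-algebraic arcs. Thus $p=g(z)$ on $V$, where $g$ is semi-algebraic and $g=o(|z|^m)$; we put $g=0$ on a side with no arc. By its Puiseux expansions, $g$ is flat.
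\end{proof}

Put $\rho_j=100^{-j}$, $\epsilon_j=1/j$ and $\sigma_j=(1+\epsilon_j)\rho_j$. In the next two examples $E$ consists of the origin and of points $A_j,B_j$ at heights $z=\rho_j$ and $z=\sigma_j$, with $|A_j|\sim\rho_j$ and $|B_j-A_j|=O(\epsilon_j\rho_j)$. For such a set,
\begin{equation}\label{eq:pairs}
p\in I^m(E)\iff p(A_j)=o(\rho_j^m)\ \text{ and }\ p(B_j)-p(A_j)=o(\epsilon_j\rho_j^m).
\end{equation}
Necessity follows from the mean value theorem, applied to a flat function that agrees with $p$ on $E$. For sufficiency, interpolate $p$ on each pair by an affine function of $z$, and use Lemma \ref{lem:annuli}.

\begin{example}\label{ex:z4}
For $m\ge4$, some realizable ideal in $\cP_0^m(\R^2)$ is not an intersection of semi-algebraic ideals.

Indeed, in coordinates $(x,z)$ take $A_j=(0,\rho_j)$ and $B_j=(\epsilon_j\rho_j^2,\sigma_j)$. By \eqref{eq:pairs}, $I^m(E)$ contains $x^m$, $xz^{m-1}$ and $x^2z^{m-4}$, but not $xz^{m-2}$. Let $V$ be semi-algebraic with $I^m(V)\supset I^m(E)$. The jets $x^m$ and $x^2z^{m-4}$ give $x=o(z^2)$ on $V$. So $xz^{m-2}\in I^m(V)$ by Lemma \ref{lem:onearc}.
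\end{example}

\begin{example}\label{ex:z3}
Some realizable ideal in $\cP_0^3(\R^3)$ is not an intersection of semi-algebraic ideals.

Indeed, in coordinates $(x,y,z)$ take $A_j=(\rho_j^{3/2},0,\rho_j)$ and $B_j=(\sigma_j^{3/2},\epsilon_j\rho_j^{3/2},\sigma_j)$. By \eqref{eq:pairs}, $I^3(E)$ contains $x^2-z^3$, $y^2$, $xz^2$ and $yz^2$, hence also $x^3$ and $y^3$. It does not contain $xy$. Let $V$ be semi-algebraic with $I^3(V)\supset I^3(E)$. On $V$ we have $x=O(|z|^{3/2})$ and $y=o(|z|^{3/2})$. So $xy\in I^3(V)$ by Lemma \ref{lem:onearc}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:zobin}]
The positive cases of (1) are Theorem \ref{thm:FS} and Proposition \ref{prop:24}. Those of (2) follow from Theorem \ref{thm:FS}, Theorem \ref{thm:quad} and Remark \ref{rem:reduce}. By Lemma \ref{lem:add}, a counterexample to either statement gives one in every higher dimension. So Examples \ref{ex:z4} and \ref{ex:z3} disprove both statements for $m\ge4$, $n\ge2$ and for $m=3$, $n\ge3$. Proposition \ref{prop:25} disproves (1) for $m=2$, $n\ge5$. No other pairs remain.
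\end{proof}

\end{document}
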